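\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\begin{document}
\title[Discrepancy and flat points: a short proof]{A short proof of the
discrepancy estimates for convex bodies with isolated flat points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the estimates of Brandolini, Colzani,
Gariboldi, Gigante and Travaglini for the $L^{p}$ norm, over translations, of
the lattice point discrepancy of a large convex body with finitely many flat
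points. One integration by parts argument bounds the Fourier transform for
flat points of every order, and one distribution inequality then gives every
exponent $p$, including $p=\infty$. The resulting bound is stronger than the
original one in part of the range. We also recover, for more values of $p$,
the asymptotic formula associated with a rational normal.
\end{abstract}
\maketitle

\section{Introduction}

Given a convex body $B\subset\mathbb{R}^{d}$, $d\ge2$, and a dilation
$R\ge1$, consider the discrepancy
\[
D_{R}(\bz)=\sum_{\mm\in\mathbb{Z}^{d}}\chi_{RB}(\bz+\mm)-R^{d}|B|.
\]
This is a bounded function with mean zero on the torus $\mathbb{T}^{d}$, and
its Fourier coefficients at $\mm\neq\mathbf{0}$ are
\[
\widehat{D}_{R}(\mm)=R^{d}\,\widehat{\chi}_{B}(R\mm),\qquad\text{where}\quad
\widehat{\chi}_{B}(\bzeta)=\int_{B}e^{-2\pi i\bzeta\cdot\bz}\,d\bz .
\]
Suppose first that $\partial B$ is smooth with positive Gaussian curvature.
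Then, by \cite[Corollary 3]{BCGT}, for $R\ge2$ the norms in
$L^{p}(\mathbb{T}^{d})$ satisfy
\begin{equation}
\Vert D_{R}\Vert_{p}\le c
\begin{cases}
R^{\frac{d-1}{2}} & 1\le p<2d/(d-1),\\
R^{\frac{d-1}{2}}\log^{\frac{d-1}{2d}}R & p=2d/(d-1),\\
R^{\frac{d(d-1)}{d+1}\left(1-\frac1p\right)} & p>2d/(d-1).
\end{cases}
\label{curved}
\end{equation}
The case $p=2$ goes back to Kendall \cite{K}, the case $p=\infty$ to Hlawka
\cite{Hl} and Herz \cite{He}, and the case $d=2$, $p=4$ to Huxley \cite{Hu}.

A point where the curvature vanishes can increase the discrepancy; see e.g.
\cite{CdV}. Brandolini, Colzani, Gariboldi, Gigante and Travaglini
\cite{BCGGT} found the analogue of (\ref{curved}) for bodies with finitely
many such points, at which the boundary need not be smooth. See also \cite{BT}
for an elementary treatment of a planar model, \cite{G} for averages over
rotations, and \cite[\S5]{Sc} for a recent survey.

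The proof in \cite{BCGGT} cuts the boundary into dyadic pieces, applies
stationary phase to each rescaled piece, and sums the results in several ways,
with a separate argument for flat points of order two. It then mollifies the
discrepancy and uses the Hausdorff--Young inequality. For orders at most two
it appeals to \cite{BCGT}, which relies on the Hausdorff--Young inequality in
Lorentz spaces and on the theorem of Hlawka and Herz.

The proof below uses none of these tools. It has three steps. First, we remove
two equal balls from each boundary chart and integrate by parts on the rest.
This treats ordinary points and flat points of all orders at once. Second,
Parseval's identity and Chebyshev's inequality bound the measure of the set
where $|D_{R}|$ is large. Third, since the number of integer points is
monotone under inclusion, this same bound controls the supremum of $|D_{R}|$,
and integrating it gives all the other norms.

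Several ingredients are borrowed. The bounds in Proposition \ref{decay} are
those of \cite[Proposition 11]{BCGGT}, with a different proof, and the idea of
setting aside the frequencies near the exceptional normals is from the same
paper. Integration by parts outside a neighborhood of the critical point is a
classical device; see \cite[Chapter VIII]{St} and \cite{ABZ}, and see
\cite{BNW} for the Fourier decay of smooth convex hypersurfaces of finite
type. The use of a weak type estimate at $p=2d/(d-1)$ comes from \cite{BCGT},
and we obtain ours by the splitting familiar from real interpolation. The
passage from Chebyshev's inequality to a pointwise lattice point estimate
appears in the work of Gorodnik and Nevo \cite[\S2]{GN}.

\medskip
We put $n=d-1$. Points of $\mathbb{R}^{d}$ are written $\bz=(x,t)$ and
$\bzeta=(\xi,s)$, with $x,\xi\in\mathbb{R}^{n}$. The notation $X\lesssim Y$
means $X\le cY$, where $c$ may depend on fixed data, such as $B$, $\gamma$,
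$p$ or the order of a derivative, but never on $R$, $\bzeta$ or the other
variables.

\section{Statements of the results}

We work with the class of singularities introduced in \cite{BCGGT}.

\begin{definition}
Let $\kappa>1$. A point of $\partial B$ is an isolated flat point of order
$\kappa$ if there are Cartesian coordinates centered at it in which
$\partial B$ is locally a graph $t=\Phi(x)$, where $\Phi$ is smooth for
$x\neq0$ and, with positive constants $c$ and $c_{\alpha}$,
\begin{equation}
\operatorname{Hess}\Phi(x)\ge c|x|^{\kappa-2}I,\qquad
|\partial^{\alpha}\Phi(x)|\le c_{\alpha}|x|^{\kappa-|\alpha|}
\label{flat}
\end{equation}
for $x\neq0$ and all multi-indices $\alpha$.
\end{definition}

Such a function is convex and $C^{1}$ near the origin, with $\nabla\Phi(0)=0$.
Note that (\ref{flat}) holds with $\kappa=2$ at every smooth point of positive
Gaussian curvature.

\begin{theorem}
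\label{main}Let $\gamma\ge2$, and let $B$ be a convex body in $\mathbb{R}^{d}$
whose boundary is smooth with positive Gaussian curvature outside a finite set
of isolated flat points, with orders in $(1,\gamma]$. Then, for $R\ge2$ and
$1\le p\le\infty$,
\begin{equation}
\Vert D_{R}\Vert_{p}\lesssim R^{(d-1)\left(1-\frac1\gamma\right)}
+R^{\frac{d(d-1)}{d+1}\left(1-\frac1p\right)},
\label{bound}
\end{equation}
except when $\gamma=2$ and $p=2d/(d-1)$. In that case
$\Vert D_{R}\Vert_{p}\lesssim R^{\frac{d-1}{2}}\log^{\frac{d-1}{2d}}R$.
\end{theorem}

For $1\le R\le2$ the discrepancy is trivially bounded. The first exponent in
(\ref{bound}) is at least the second exactly when
\begin{equation}
\frac1p\ge\frac{d+1-\gamma}{\gamma d}.
\label{range}
\end{equation}
Hence Theorem \ref{main} contains the three parts of the main theorem of
\cite{BCGGT} (Theorem 4 there):

\smallskip
1) If all the orders are at most $2$, the choice $\gamma=2$ gives
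(\ref{curved}).

2) If $2<\gamma\le d+1$, the bound in \cite{BCGGT} is $R^{(d-1)(1-1/\gamma)}$
for $p\le2d/(d+1-\gamma)$, and these $p$ satisfy (\ref{range}). For larger $p$
it is $R^{\frac{d(d-1)}{d+1}\left(1-\frac{2}{\gamma p}\right)}$, which
dominates both terms in (\ref{bound}).

3) If $\gamma>d+1$, then (\ref{range}) always holds and we get
$R^{(d-1)(1-1/\gamma)}$ for every $p$.
\smallskip

In case 2), the estimate (\ref{bound}) saves a power of $R$ whenever
$2d/(d+1-\gamma)<p<\infty$. For example, if $d=\gamma=4$, the bound $R^{9/4}$
extends from $p\le8$ to $p\le16$.

The same argument gives the main term produced by flat points with a rational
normal.

\begin{theorem}
\label{asymp}In Theorem \ref{main}, suppose that the exceptional points are
among two points $P$ and $Q$, with outward unit normals $-\Theta$ and $\Theta$
and with orders $\gamma=\gamma_{P}\ge\gamma_{Q}\ge2$, where $\gamma>2$.
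Suppose that $\Theta=\mm_{0}/|\mm_{0}|$ for a primitive vector
$\mm_{0}\in\mathbb{Z}^{d}$. Let $S(t)$ be the $n$-dimensional measure of
$\{\bz\in B:\bz\cdot\Theta=t\}$, and suppose that for small $u\ge0$
\[
S(P\cdot\Theta+u)=u^{n/\gamma_{P}}G_{P}(u^{1/\gamma_{P}}),\qquad
S(Q\cdot\Theta-u)=u^{n/\gamma_{Q}}G_{Q}(u^{1/\gamma_{Q}}),
\]
with $G_{P}$ and $G_{Q}$ smooth. Using principal values of the powers, set
\begin{align*}
A_{P}(\bz)&=G_{P}(0)\,\Gamma(1+n/\gamma_{P})\sum_{k\neq0}
(2\pi ik|\mm_{0}|)^{-1-n/\gamma_{P}}e^{2\pi ik\mm_{0}\cdot\bz},\\
A_{Q}(\bz)&=G_{Q}(0)\,\Gamma(1+n/\gamma_{Q})\sum_{k\neq0}
(-2\pi ik|\mm_{0}|)^{-1-n/\gamma_{Q}}e^{2\pi ik\mm_{0}\cdot\bz},\\
Y_{R}(\bz)&=R^{n(1-1/\gamma_{P})}A_{P}(\bz-RP)
+R^{n(1-1/\gamma_{Q})}A_{Q}(\bz-RQ).
\end{align*}
Then there is $\delta>0$ such that, for $R\ge2$ and $1\le p\le\infty$,
\[
\Vert D_{R}-Y_{R}\Vert_{p}\lesssim R^{(d-1)\left(1-\frac1\gamma\right)-\delta}
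+R^{\frac{d(d-1)}{d+1}\left(1-\frac1p\right)}.
\]
\end{theorem}

Pairing $k$ with $-k$ turns $A_{P}$ and $A_{Q}$ into the real sine series of
\cite[Theorem 5]{BCGGT}. That theorem therefore holds whenever (\ref{range})
is strict. If $\gamma_{P}>\gamma_{Q}$ and $G_{P}(0)\neq0$, we also get
$\Vert D_{R}\Vert_{1}\gtrsim R^{(d-1)(1-1/\gamma)}$ for large $R$, so the
exponent in (\ref{bound}) is sharp throughout the range (\ref{range}).

\section{Estimates for the Fourier transforms}

From now on $\gamma\ge2$ and $\beta=(\gamma-2)/(\gamma-1)$. Thus $0\le\beta<1$
and $(\gamma-2)(1-\beta)=\beta$.

\begin{lemma}
\label{osc}Let $U\subset\mathbb{R}^{n}$ be a closed ball with center $0$ and
radius at most $1$, on which $\Phi$ satisfies (\ref{flat}) with
$1<\kappa\le\gamma$. Let $a$ be supported in the interior of $U$ and smooth
for $x\neq0$, with $|\partial^{\alpha}a(x)|\lesssim|x|^{-|\alpha|}$ for all
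$\alpha$. For $\bzeta=(\xi,s)\neq\mathbf{0}$ put
\[
\rho=\min\left\{|\bzeta|^{-1/\gamma},\
\left(|\bzeta|^{1-\beta}|\xi|^{\beta}\right)^{-1/2}\right\},
\]
omitting the second entry if $\xi=0$. Then
\[
\left|\int_{U}a(x)e^{-2\pi i(\xi\cdot x+s\Phi(x))}\,dx\right|\lesssim\rho^{n}.
\]
\end{lemma}

\begin{proof}
Let $f(x)=\xi\cdot x+s\Phi(x)$, let $x_{0}$ minimize $|\nabla f|$ on $U$, and
put
\[
\ell=\ell(x)=\min\{|x|,|x-x_{0}|\}.
\]

We first bound $|\nabla f|$ from below. Take $x\in U$ with $\ell>0$, and let
$v$ be the unit vector pointing from $x$ to $x_{0}$. By convexity,
$u\mapsto v\cdot\nabla\Phi(x+uv)$ is increasing on $[0,|x-x_{0}|]$. On
$[0,\ell/2]$ we have $|x|/2\le|x+uv|\le2|x|$, so there its derivative is
$\gtrsim|x|^{\kappa-2}$. By the choice of $x_{0}$,
\begin{equation}
2|\nabla f(x)|\ge|\nabla f(x)-\nabla f(x_{0})|
=|s|\,|\nabla\Phi(x)-\nabla\Phi(x_{0})|\gtrsim|s|\,|x|^{\kappa-2}\ell .
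\label{grad}
\end{equation}
It follows that
$|\xi|\lesssim|\nabla f|+|s||x|^{\kappa-1}\lesssim|\nabla f|\,|x|/\ell$. Since
$|x|\le1$ and $\kappa\le\gamma$, the two inequalities together give
\[
\frac{|\nabla f|}{\ell}\gtrsim
\max\left\{|\bzeta|\,|x|^{\gamma-2},\ \frac{|\xi|}{|x|}\right\}.
\]
When $|x|\ge\rho$ this maximum is at least $\rho^{-2}$. Indeed, if
$\rho=|\bzeta|^{-1/\gamma}$, the first entry is at least
$|\bzeta|\rho^{\gamma-2}=\rho^{-2}$. Otherwise, the geometric mean of the two
entries with weights $1-\beta$ and $\beta$ is
$|\bzeta|^{1-\beta}|\xi|^{\beta}=\rho^{-2}$. Hence
\begin{equation}
\ell\,|\nabla f|\gtrsim(\ell/\rho)^{2}\qquad\text{where }\ell\ge\rho .
\label{key}
\end{equation}

Now we remove two balls, centered at $0$ and $x_{0}$. Fix a smooth function
$\eta$ equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$, and let
\[
g(x)=a(x)\,\eta(x/\rho)\,\eta((x-x_{0})/\rho).
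\]
Replacing $a$ by $g$ changes the integral by $O(\rho^{n})$. The function $g$
is smooth and supported where $\ell\ge\rho$. Moreover
$|\partial^{\alpha}g|\lesssim\ell^{-|\alpha|}$, because the derivatives of the
cutoffs vanish unless $\ell\le2\rho$.

For $|\alpha|\ge1$, (\ref{flat}) and (\ref{grad}) give
\[
|\partial^{\alpha}\nabla f|\lesssim|s|\,|x|^{\kappa-2}\ell^{1-|\alpha|}
\lesssim|\nabla f|\,\ell^{-|\alpha|}.
\]
The field $V=\nabla f/|\nabla f|^{2}$ is a smooth function of $\nabla f\neq0$,
homogeneous of degree $-1$. So the chain rule gives
$|\partial^{\alpha}V|\lesssim|\nabla f|^{-1}\ell^{-|\alpha|}$ on the support
of $g$, for all $\alpha$. Put $Lg=\operatorname{div}(gV)$. Each term of
$L^{n}g$ is a product of $g$ and $n$ components of $V$, with $n$ derivatives
distributed among the factors. Therefore
$|L^{n}g|\lesssim(\ell|\nabla f|)^{-n}$. Since $V\cdot\nabla f=1$, integrating
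by parts $n$ times and using (\ref{key}) we obtain
\[
\left|\int ge^{-2\pi if}dx\right|\le\int|L^{n}g|\,dx
\lesssim\int_{\ell\ge\rho}\left(\frac{\rho}{\ell}\right)^{2n}dx
\le2\int_{|x|\ge\rho}\left(\frac{\rho}{|x|}\right)^{2n}dx\lesssim\rho^{n}.
\qedhere
\]
\end{proof}

\begin{proposition}
\label{decay}Let $B$ be as in Theorem \ref{main}, and let $\Lambda$ be a
nonempty finite union of lines through the origin that contains the normal
vectors at the exceptional points. Then, for $|\bzeta|\ge1$,
\begin{align}
|\widehat{\chi}_{B}(\bzeta)|&\lesssim|\bzeta|^{-1-n/\gamma},\label{near}\\
|\widehat{\chi}_{B}(\bzeta)|^{2}&\lesssim|\bzeta|^{-d-1}
\left(\frac{|\bzeta|}{\dist(\bzeta,\Lambda)}\right)^{\beta n}
\qquad(\bzeta\notin\Lambda).\label{far}
\end{align}
\end{proposition}

\begin{proof}
The boundary is $C^{1}$. If $\bnu$ is its outward unit normal, the divergence
theorem gives
\[
|\widehat{\chi}_{B}(\bzeta)|\le\frac{1}{2\pi|\bzeta|}
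\left|\int_{\partial B}e^{-2\pi i\bzeta\cdot\bz}\,\bnu\,d\sigma\right|.
\]
Every point of $\partial B$ is the center of a chart in which (\ref{flat})
holds. Take a finite cover by such charts and a subordinate partition of unity
$\varphi_{j}\in C_{c}^{\infty}(\mathbb{R}^{d})$. In the $j$-th chart,
\[
\varphi_{j}\bnu\,d\sigma=\varphi_{j}(x,\Phi(x))\,(\nabla\Phi(x),-1)\,dx .
\]
This amplitude is a smooth function of $(x,\Phi,\nabla\Phi)$ and $\kappa>1$,
so its components satisfy the hypotheses of Lemma \ref{osc}. If the center is
an exceptional point, then $|\xi|\ge\dist(\bzeta,\Lambda)$ in the coordinates
of the chart, and the lemma gives both bounds. Otherwise the lemma applies
with $\gamma$ replaced by $2$. The chart then contributes
$O(|\bzeta|^{-(d+1)/2})$ to $\widehat{\chi}_{B}(\bzeta)$, which is also within
both bounds.
\end{proof}

\section{Proofs of the results}

Put
\[
p_{0}=\frac{2d}{n},\qquad\varepsilon=R^{-\frac{n}{d+1}},\qquad
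M=R^{n}\varepsilon=R^{\frac{dn}{d+1}},
\]
and note that
\begin{equation}
R^{d}M^{-p_{0}}=M^{-1}=\varepsilon^{d}.
\label{numbers}
\end{equation}
The first lemma says that, apart from a bounded term, $D_{R}$ obeys the same
weak type estimate as in the case of positive curvature.

\begin{lemma}
\label{weak}Let $B$ and $\Lambda$ be as in Proposition \ref{decay}. Fix
$\tau>0$, let $T=\{\mm\in\mathbb{Z}^{d}:\dist(\mm,\Lambda)<\tau\}$, and let
$F_{R}(\bz)=\sum_{\mm\in T}\widehat{D}_{R}(\mm)e^{2\pi i\mm\cdot\bz}$. Then,
for $R\ge1$ and $y>0$,
\[
\Vert F_{R}\Vert_{\infty}\lesssim R^{n(1-1/\gamma)},\qquad
\left|\{\bz\in\mathbb{T}^{d}:|D_{R}-F_{R}|>y\}\right|\lesssim R^{d}y^{-p_{0}}.
\]
\end{lemma}

\begin{proof}
Let $\lambda$ run over $1,2,4,\ldots$ and $h$ over $\tau,2\tau,4\tau,\ldots$.
Comparison with the volume of a cylinder shows that there are
$O(\lambda h^{n})$ integer points with $|\mm|<2\lambda$ and
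$\dist(\mm,\Lambda)<2h$. Taking $h=\tau$ and using (\ref{near}), we get
\[
\sum_{\mm\in T}|\widehat{D}_{R}(\mm)|\lesssim
R^{n(1-1/\gamma)}\sum_{\lambda}\lambda^{-n/\gamma}\lesssim R^{n(1-1/\gamma)}.
\]
Next write $D_{R}-F_{R}$ as an orthogonal sum $\sum_{\lambda}E_{\lambda}$,
where $E_{\lambda}$ collects the frequencies $\mm\notin T$ with
$\lambda\le|\mm|<2\lambda$. By Parseval's identity, (\ref{far}) and $\beta<1$,
\[
\Vert E_{\lambda}\Vert_{2}^{2}\lesssim R^{n}\lambda^{-d-1}
\sum_{h<2\lambda}\lambda h^{n}(\lambda/h)^{\beta n}\lesssim R^{n}/\lambda .
\]
Since $E_{\lambda}$ has $O(\lambda^{d})$ frequencies, the Cauchy--Schwarz
inequality gives $\Vert E_{\lambda}\Vert_{\infty}\lesssim(R\lambda)^{n/2}$.
Let $\lambda_{0}=cy^{2/n}/R$. If the constant $c$ is small, the possibly empty
sum $\sum_{\lambda\le\lambda_{0}}|E_{\lambda}|$ is at most $y/2$ everywhere.
By Chebyshev's inequality,
\[
\left|\{|D_{R}-F_{R}|>y\}\right|\le\frac{4}{y^{2}}
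\sum_{\lambda>\lambda_{0}}\Vert E_{\lambda}\Vert_{2}^{2}
\lesssim\frac{R^{n}}{y^{2}\lambda_{0}}\lesssim R^{d}y^{-p_{0}}.\qedhere
\]
\end{proof}

The second lemma converts such an estimate into bounds for all the norms.

\begin{lemma}
\label{norms}Let $\theta\ge n/2$, $0<r<1/2$ and $c_{0}>0$. Let $W_{R}$,
$R\ge1$, be measurable functions on $\mathbb{T}^{d}$ such that
\begin{itemize}
\item[(a)] $|\{|W_{R}|>y\}|\lesssim R^{d}y^{-p_{0}}$ for $R\ge1$ and
$y\ge c_{0}R^{\theta}$;
\item[(b)] $|W_{R}(\bz)|\lesssim\max_{\pm}|W_{R\pm\varepsilon}(\bz+\bw)|
+R^{\theta}+M$ for $R\ge2$, all $\bz$, and $|\bw|\le r\varepsilon$.
\end{itemize}
Then $\Vert W_{R}\Vert_{p}\lesssim R^{\theta}+M^{1-1/p}$ for $R\ge2$ and
$1\le p\le\infty$, except when $\theta=n/2$ and $p=p_{0}$. In that case
$\Vert W_{R}\Vert_{p}\lesssim R^{n/2}\log^{1/p_{0}}R$.
\end{lemma}

\begin{proof}
Let $y=C(R^{\theta}+M)$, with $C$ a large constant. By (a) and
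(\ref{numbers}), the set where $\max_{\pm}|W_{R\pm\varepsilon}|>y$ has measure
$\lesssim C^{-p_{0}}\varepsilon^{d}$. For $C$ large enough, it therefore
contains no ball of radius $r\varepsilon$. Given $\bz$, we can thus apply (b)
with $\bz+\bw$ outside this set, and we get
\[
\Vert W_{R}\Vert_{\infty}\lesssim R^{\theta}+M .
\]
This suffices if $p=\infty$ or $R^{\theta}\ge M$. Otherwise
$|W_{R}|\le c_{1}M$ for a constant $c_{1}\ge c_{0}$, and (a) gives
\[
\Vert W_{R}\Vert_{p}^{p}=p\int_{0}^{c_{1}M}y^{p-1}|\{|W_{R}|>y\}|\,dy
\lesssim R^{\theta p}+R^{d}\int_{c_{0}R^{\theta}}^{c_{1}M}y^{p-p_{0}-1}dy .
\]
If $p>p_{0}$, the last term is $\lesssim R^{d}M^{p-p_{0}}=M^{p-1}$. If
$p<p_{0}$, it is $\lesssim R^{d+\theta(p-p_{0})}\le R^{\theta p}$, because
$\theta p_{0}\ge d$. If $p=p_{0}$, it is $\lesssim R^{d}\log R$, and this is
$\lesssim R^{\theta p}$ unless $\theta=n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
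We apply Lemma \ref{norms} with $W_{R}=D_{R}$ and $\theta=n(1-1/\gamma)$.
Property (a) follows from Lemma \ref{weak} with $\tau=1$. A translation of $B$
only translates $D_{R}$, so we may assume that $B$ contains the closed ball
with center $\mathbf{0}$ and some radius $r<1/2$. If $|\bw|\le r\varepsilon$,
then $\pm\bw\in\varepsilon B$, and convexity gives
\[
\chi_{(R-\varepsilon)B}(\bz+\bw)\le\chi_{RB}(\bz)
\le\chi_{(R+\varepsilon)B}(\bz+\bw).
\]
The volumes of these three bodies differ by $O(R^{n}\varepsilon)=O(M)$.
Summing over the integer translates of $\bz$, we obtain
\begin{equation}
D_{R-\varepsilon}(\bz+\bw)-cM\le D_{R}(\bz)\le D_{R+\varepsilon}(\bz+\bw)+cM,
\label{sandwich}
\end{equation}
which implies (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymp}]
A translation of $B$ moves $D_{R}$ and $Y_{R}$ by the same vector, so we may
again assume (\ref{sandwich}). Take $\Lambda=\mathbb{R}\Theta$. Since $\Theta$
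is rational, we can choose $\tau$ in Lemma \ref{weak} so that
$T=\mathbb{Z}\mm_{0}$.

We compute $\widehat{\chi}_{B}(s\Theta)=\widehat{S}(s)$ by the method of
\cite[Proposition 13]{BCGGT}. It uses the following classical formula (see
\cite[\S2.8]{E}): if $b>-1$ and $\psi\in C_{c}^{\infty}(\mathbb{R})$ equals
$1$ near $0$, then for $|s|\ge1$ and every $N$
\[
\int_{0}^{\infty}u^{b}\psi(u)e^{-2\pi isu}du
=\Gamma(1+b)(2\pi is)^{-1-b}+O(|s|^{-N}).
\]
The function $S$ is smooth in the interior of its support, where the slicing
hyperplanes meet $\partial B$ transversally at smooth points. Near the two
endpoints, replace $G_{P}$ and $G_{Q}$ by Taylor polynomials of degree so high
that the remainder in $S$ is of class $C^{d+1}$ on $\mathbb{R}$. This
remainder contributes $O(|s|^{-d-1})$. Applying the formula to the other terms
gives
\begin{align*}
\widehat{S}(s)={}&G_{P}(0)\,\Gamma(1+n/\gamma_{P})
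(2\pi is)^{-1-n/\gamma_{P}}e^{-2\pi isP\cdot\Theta}\\
&+G_{Q}(0)\,\Gamma(1+n/\gamma_{Q})
(-2\pi is)^{-1-n/\gamma_{Q}}e^{-2\pi isQ\cdot\Theta}+O(|s|^{-1-d/\gamma}).
\end{align*}
Taking $s=Rk|\mm_{0}|$ in the series for $F_{R}$, we find that
$|F_{R}-Y_{R}|\lesssim R^{n(1-1/\gamma)-1/\gamma}$.

The coefficients of $A_{P}$ and $A_{Q}$ are $O(|k|^{-1-n/\gamma})$, so these
real functions are H\"older continuous of some order $\mu\in(0,1)$. Hence, for
$|\bw|\le r\varepsilon$,
\[
|Y_{R\pm\varepsilon}(\bz+\bw)-Y_{R}(\bz)|\lesssim
R^{n(1-1/\gamma)}\varepsilon^{\mu}.
\]
Choose $\delta>0$ so small that $\theta=n(1-1/\gamma)-\delta$ exceeds $n/2$
and the last two errors are $O(R^{\theta})$. Then $W_{R}=D_{R}-Y_{R}$
satisfies (a) by Lemma \ref{weak} and (b) by (\ref{sandwich}). Lemma
\ref{norms} completes the proof.
\end{proof}

\end{document}
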